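\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\sB}{\mathsf B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\oV}{\overline V}
\newcommand{\hV}{\widehat V}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A necessary and sufficient criterion for stationary large deviations with a globally attracting equilibrium}
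\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For small noise dynamics with one globally attracting equilibrium, we determine when the finite time uniform LDP forces an LDP for the invariant measures. The answer is a deterministic shadowing condition. It replaces the smoothing and finite path hypotheses in a theorem of Bai, Feng and Zhao, and it is necessary as well as sufficient. Their stationary exponential estimate is not needed on bounded sets, and on the whole space it follows from an ordinary Lyapunov inequality. Under asymptotic compactness we identify all rate functions compatible with a given skeleton.

Shadowing holds whenever the linearisation at the equilibrium is stabilisable. For finite dimensional equations with nonzero additive noise this is optimal: the LDP holds for all admissible drifts with a given linear part if and only if the Hautus test is satisfied. The LDP can fail even for a smooth planar equation with a unique invariant measure. As applications, we remove the nondegeneracy and controllability assumptions from stationary LDPs for Navier-Stokes, reaction-diffusion and Allen-Cahn equations.

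\medskip
\noindent\textbf{MSC2020 subject classifications:} Primary 60F10, 60H15; secondary 60H10, 60J05, 93D15.
\end{abstract}

\tableofcontents

\section{Introduction}

When a dissipative system with a globally attracting equilibrium $u_*$ is perturbed by noise of variance $\ep$, its invariant measures concentrate at $u_*$. Freidlin-Wentzell theory \cite{FW} predicts a large deviation principle (LDP) whose rate is the least energy of a control leading from $u_*$ to a given state. For SPDEs, results of this kind were obtained for reaction-diffusion equations \cite{Sow,CR05}, wave equations \cite{Mar} and Navier-Stokes equations \cite{CP}, among others.

Bai, Feng and Zhao \cite[Theorem~3.9]{BFZ} recently proved a general theorem. Besides the finite time uniform LDP and basic bounds on the controlled equation, it has three hypotheses:
\begin{itemize}[nosep]
\item controlled states form a relatively compact set at a positive time;
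\item paths coming from $u_*$ in the infinite past can be replaced by finite paths with the same endpoint and almost the same action;
\item the invariant measures satisfy exponential estimates outside balls.
\end{itemize}
In the applications of \cite{BFZ}, the second is checked by exact local controllability, and the third by moment estimates for controlled stochastic equations. The present paper has three parts.

(1) We replace the first two hypotheses by a necessary and sufficient condition, and show that an ordinary Lyapunov inequality implies the third. We also describe the rate functions that can occur when the condition fails.

(2) We disprove the natural conjecture that the second hypothesis can simply be deleted, and find the exact condition on the linearisation under which it can.

(3) We apply the criterion to SPDEs with arbitrarily degenerate noise.

\subsection{Framework and main results}

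Let $\cR(B_\rho,r)$ be the set of states reachable with energy at most $r$, in any time, from the ball of radius $\rho$ about $u_*$. Let $\cR_N(r)$ be the set reachable with that energy from $u_*$ itself by time $N$. Writing $D^\delta$ for the open $\delta$-neighbourhood of $D$, the \emph{shadowing condition} is
\begin{equation}\label{Sh}\tag{Sh}
\text{for all $r,\delta>0$ there are $\rho>0$ and $N$ with}\quad
\cR(B_\rho,r)\subset\cR_N(r+\delta)^\delta .
\end{equation}
Theorem~\ref{thm:main} shows that \eqref{Sh} gives the LDP with good rate function $\oV$, the lower semicontinuous envelope of the quasipotential. On bounded sets this holds, after normalisation, with no information on the tails. On the whole space it suffices to have, for example,
\[
\EE\|u^x_\ep(1)\|\le\theta\|x\|+C,\qquad\theta<1,
\]
for the \emph{uncontrolled} equation. Conversely, if \eqref{Sh} fails, then the LDP is destroyed by a perturbation which is confined to a shrinking ball about $u_*$ and preserves the finite time LDP.

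Theorem~\ref{thm:class} shows that, under asymptotic compactness, the possible rate functions are exactly the good solutions of a Bellman equation that vanish at $u_*$. The largest is $\oV$, and the smallest is the infinite past quasipotential $\hV$.

Condition \eqref{Sh} holds if $u_*$ is linearly stable, whatever the noise, and more generally if the linearised control system is stabilisable (Corollary~\ref{cor:stab}). For $dX=b(X)\,dt+\sqrt\ep\,\Sigma\,dW$ in $\RR^d$ with $\Sigma\neq0$, Theorem~\ref{thm:hautus} proves the converse: every non-stabilisable pair $(Db(0),\Sigma)$ comes from an analytic, globally attracting drift for which some family of invariant measures has no LDP. Theorem~\ref{thm:planar} gives a smooth planar counterexample with a unique invariant measure.

Two limits of these statements should be kept in mind. The necessity of \eqref{Sh} refers to the class of Markov families with a given skeleton, so an individual equation violating \eqref{Sh} may still have an LDP. Also, we construct counterexamples with a unique invariant measure for one non-stabilisable pair only.

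\subsection{Consequences for SPDEs}

\paragraph{Navier-Stokes equations.}
Theorem~4.1 of \cite{BFZ} treats uniformly positive scalar noise amplitudes on the torus, and its Remark~4.10 leaves operator-valued amplitudes aside. Theorem~\ref{thm:NS} allows every Lipschitz operator-valued amplitude, also on bounded domains.

\paragraph{Reaction-diffusion systems.}
Hypothesis~6 of Cerrai and R\"ockner \cite{CR05} was removed in \cite{BFZ}. Theorem~\ref{thm:RD} also removes their controllability Hypothesis~5.

\paragraph{Allen-Cahn equations.}
Theorem~\ref{thm:AC} removes the lower bound on the noise coefficient from \cite[Theorem~6.4]{BFZ}, on intervals of any length.

\paragraph{Comparison with earlier work.}
The envelope $\oV$ is used by Martirosyan \cite{Mar}, who steers trajectories by feedback on low modes. Liu, Lu, Shi and Wang \cite{LLSW} give a sufficient criterion based on a tracking property, compact level sets and weak exponential tightness. Condition \eqref{Sh} is a relative of that tracking property, and Proposition~\ref{prop:stab} is a local form of the feedback argument. The papers \cite{LTZ,WY} use global contraction instead. In \cite{WY} a second moment replaces exponential tightness, at the price of a finite time LDP that is uniform over the whole space. Chen, Shirikyan and Xiang \cite{CSX} prove a discrete time criterion and apply it to kicked dispersive equations with a stable steady state.

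Puhalskii \cite{Puh} showed that limiting rate functions satisfy Bellman and flux balance equations, assuming exponential tightness, and identified them under local controllability. The expression of invariant measures through excursions goes back to Kac and Khasminskii; see \cite{FW}. In our counterexamples a transverse Lyapunov exponent selects the invariant measure, as in \cite{Bax}, and the lacunary choice of scales is in the spirit of \cite{vER}. To our knowledge, the necessity and realisation statements, the Hautus dichotomy and the planar counterexample are new.

\paragraph{Organisation of the paper.}
Section~\ref{sec:ratio} contains the probability estimates. The criterion and the classification are in Section~\ref{sec:main}, stabilisation and the counterexamples in Section~\ref{sec:stab}, and the SPDEs in Section~\ref{sec:spde}.

\section{An abstract ratio estimate}\label{sec:ratio}

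Let $\sB$ be a separable Banach space and $u_*\in\sB$. We write $B_\rho$ for the closed ball of radius $\rho$ about $u_*$, and $B(y,\delta)$ for an open ball. Let $\cU$ be a Hilbert space, $J(f)=\frac12\|f\|^2$ and $\cU_r=\{J\le r\}$. We are given a map $S:\sB\times\cU\to\sB$ and Markov kernels $P_\ep$ on $\sB$. For a stochastic equation with noise space $U$ and skeleton $z^x_f$, one takes
\[
\cU=L^2(0,1;U),\qquad S(x,f)=z_f^x(1),\qquad P_\ep(x,\cdot)=\text{law of }u^x_\ep(1).
\]
An \emph{orbit} of length $n\ge0$ is a sequence $x_0,\dots,x_n$ with $x_k=S(x_{k-1},f_k)$. Its \emph{energy} is $\sum_kJ(f_k)$. The set $\cR(D,r)$ consists of the endpoints of orbits that start in $D$ and have energy at most $r$. The set $\cR_N(r)$ is defined likewise, using orbits from $u_*$ of length at most $N$. Put
\[
c(x,y)=\inf\{J(f):S(x,f)=y\},\qquad K(x,r)=\{y:c(x,y)\le r\},
\]
with $\inf\varnothing=\infty$. All LDPs have speed $1/\ep$.

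\begin{condition}\label{A1}
\begin{enumerate}[label=(\roman*),nosep]
\item $S$ is uniformly continuous on bounded sets, and every $K(x,r)$ is compact.
\item $\cR(B_R,r)$ is bounded for all $R,r$.
\item $S(u_*,0)=u_*$, and orbits of zero energy converge to $u_*$ uniformly over bounded initial sets.
\end{enumerate}
\end{condition}

\begin{condition}\label{A2}
For all $R,r,\delta,\gamma>0$ and all small $\ep$, uniformly in $x\in B_R$ and $f\in\cU_r$,
\[
P_\ep\bigl(x,B(S(x,f),\delta)\bigr)\ge e^{-(J(f)+\gamma)/\ep},\qquad
P_\ep\bigl(x,\sB\setminus K(x,r)^\delta\bigr)\le e^{-(r-\gamma)/\ep}.
\]
\end{condition}

Both assumptions are in force throughout Sections~\ref{sec:ratio}, \ref{sec:main} and \ref{sec:steer}. By (i), $K(x,r)$ is the closure of $S(x,\cU_r)$, as one sees by rescaling a nearly optimal control. By induction, each $\cR_N(r)$ is totally bounded. Moreover, $c$ is jointly lower semicontinuous. Indeed, if $x_n\to x$ and $S(x_n,f_n)\to y$ with $J(f_n)\le r+1/n$, then $S(x,f_n)\to y$, so $y\in K(x,r')$ for every $r'>r$.

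\begin{lemma}\label{lem:few}
For all $R,r,\rho>0$ there is $N$ such that every orbit from $B_R$ of energy at most $r$ has fewer than $N$ points outside $B_\rho$. Consequently, a bounded sequence $(x_k)_{k\le0}$ with $\sum_kc(x_{k-1},x_k)<\infty$ converges to $u_*$ as $k\to-\infty$.
\end{lemma}

\begin{proof}
The orbits stay in some ball $B_M$. By Assumption~\ref{A1} there are $m$ and $\eta>0$ such that every orbit of length $m$ from $B_M$ with energy at most $\eta$ ends in $B_\rho$. So if $k\ge m$ and $x_k\notin B_\rho$, the $m$ steps preceding $x_k$ use energy greater than $\eta$. Each step lies in at most $m$ such windows. Hence at most $m+mr/\eta$ points lie outside $B_\rho$. For the last assertion, apply this to finite pieces of the sequence with nearly optimal controls.
\end{proof}

Let $(X_n)$ be the chain with kernel $P_\ep$, and let $\tau_\rho=\inf\{n\ge1:X_n\in B_\rho\}$. We say that $X$ \emph{$\delta$-follows} an orbit if $\|X_k-x_k\|<\delta$ at each of its indices.

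\begin{lemma}\label{lem:nstep}
Fix $n,R,r,\delta,\gamma$. For all small $\ep$, all $x\in B_R$ and all $s\in[0,r]$:
\begin{enumerate}[label=(\alph*),nosep]
\item each orbit of length $n$ from $x$ with energy $s$ is $\delta$-followed with $\PP_x$-probability at least $e^{-(s+\gamma)/\ep}$;
\item with $\PP_x$-probability at least $1-e^{-(s-\gamma)/\ep}$, some orbit of length $n$ from $x$ with energy at most $s$ is $\delta$-followed.
\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption~\ref{A1} there is $\eta>0$ with the following property. If $l\le n$, $\sum_{k\le l}J(f_k)\le r$ and $\|X_k-S(X_{k-1},f_k)\|<\eta$ for $k\le l$, then $X$ $(\delta\wedge1)$-follows the orbit from $x$ with these controls. In particular it stays in a fixed ball up to time $l$. Part (a) follows from the Markov property and Assumption~\ref{A2}.

For (b), put $h=\gamma/(3n)$. Let $j_k\in\{1,2,\dots,\infty\}$ be the least $j\ge1$ with $X_k\in K(X_{k-1},jh)^\eta$. If $h\sum_{k\le n}j_k\le s$, an orbit as required is followed. Otherwise there are $l\le n$ and positive integers $i_1,\dots,i_l$ with sum $\lfloor s/h\rfloor+1$, such that $j_k=i_k$ for $k<l$ and $j_l\ge i_l$. On this event $X_0,\dots,X_{l-1}$ lie in the fixed ball, where Assumption~\ref{A2} gives
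\[
\PP(j_k\ge i_k\mid X_0,\dots,X_{k-1})\le e^{-(i_k-2)h/\ep}.
\]
So the event has probability at most $e^{-(s-2nh)/\ep}$. The number of tuples is bounded independently of $\ep$ and $s$, and $2nh<\gamma$.
\end{proof}

Combine Lemma~\ref{lem:few}, for the radius $\rho/2$, with Lemma~\ref{lem:nstep}(b). For all $R,\rho,r$ we obtain $N$ such that
\begin{equation}\label{eq:hit}
\sup_{x\in B_R}\PP_x(\tau_\rho>N)\le e^{-r/\ep}\qquad\text{for small }\ep.
\end{equation}
Define the finite time quasipotential by $V(y)=\inf\{r:y\in\cR(\{u_*\},r)\}$. The next result assumes nothing about the mass of $\mu_\ep$ far from $u_*$.

\begin{proposition}[Ratio estimate]\label{prop:ratio}
Let $\mu_\ep$ be invariant probability measures for $P_\ep$, and suppose that $Z_\ep:=\mu_\ep(B_R)>0$ for some fixed $R>0$.
\begin{enumerate}[label=(\alph*),nosep]
\item For every open $O$, $\ \liminf_{\ep\to0}\ep\log(\mu_\ep(O)/Z_\ep)\ge-\inf_OV$.
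\item If a bounded Borel set $F$ is at positive distance from $\cR(B_\rho,r)$ for some $\rho>0$, then $\limsup_{\ep\to0}\ep\log(\mu_\ep(F)/Z_\ep)\le-r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the usual argument. Take an orbit from $u_*$ to $y\in O$ with energy $s$. Starting from any $x\in B_R$, use zero control for a long fixed time, and then the controls of this orbit. The endpoint is close to $y$, uniformly in $x$. Invariance and Lemma~\ref{lem:nstep}(a) give $\mu_\ep(O)\ge Z_\ep e^{-(s+\gamma)/\ep}$.

For (b) we may assume $\rho\le R$. Let $(X_n)_{n\in\mathbb Z}$ be the stationary chain. By \eqref{eq:hit} there is $m$ with $\PP_x(\tau_\rho\le m)\ge\frac12$ on $F$, so
\[
\mu_\ep(F)\le2\,\PP(X_0\in F,\ \tau_\rho\le m).
\]
Take $N$ from \eqref{eq:hit} for initial points in $B_\rho$. On the event just displayed, either $X_{-n}\in B_\rho$ for some $0\le n\le N$, or for some $1\le j\le m$ the chain enters $B_\rho$ at time $j$ after $N$ consecutive times outside. By stationarity,
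\[
\PP(X_1,\dots,X_N\notin B_\rho,\ X_{N+1}\in B_\rho)=\PP(X_0\in B_\rho,\ X_1,\dots,X_N\notin B_\rho),
\]
because both sides equal $\PP(X_1,\dots,X_N\notin B_\rho)-\PP(X_1,\dots,X_{N+1}\notin B_\rho)$. Therefore
\[
\mu_\ep(F)\le2\mu_\ep(B_\rho)\Bigl[\sum_{n=0}^N\sup_{x\in B_\rho}\PP_x(X_n\in F)+m\sup_{x\in B_\rho}\PP_x(\tau_\rho>N)\Bigr].
\]
Lemma~\ref{lem:nstep}(b) and \eqref{eq:hit} bound the bracket by $Ce^{-(r-\gamma)/\ep}$ for any $\gamma>0$.
\end{proof}

To pass to unbounded sets we need the tail condition
\begin{equation}\label{T}\tag{T}
\lim_{M\to\infty}\limsup_{\ep\to0}\ep\log\mu_\ep(\sB\setminus B_M)=-\infty,
\end{equation}
which is the third hypothesis of \cite{BFZ}. It follows from a weak form of recurrence.

\begin{condition}\label{A3}
There are $R_*,C>0$ and $p>1$ such that, for small $\ep$, $\tau_{R_*}$ is almost surely finite from every initial point and $\sup_{x\in B_{R_*}}\EE_x\tau_{R_*}^p\le e^{C/\ep}$.
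\end{condition}

For example, let $\Psi\ge1$ be measurable, bounded on bounded sets, and have bounded sublevel sets. Suppose that
\begin{equation}\label{eq:lyap}
P_\ep\Psi\le\theta\Psi+C\qquad\text{for small }\ep,\text{ with }\theta<1.
\end{equation}
Then $P_\ep\Psi\le\theta'\Psi$ outside a ball $B_{R_*}$, where $\theta'=(1+\theta)/2$. Hence $\PP_x(\tau_{R_*}>n)\le(\theta')^{n-1}P_\ep\Psi(x)$, and Assumption~\ref{A3} holds.

For a probability measure $\pi$ on $B_\rho$, put $\Gamma_\pi(F)=\EE_\pi\sum_{0\le n<\tau_\rho}\mathbf 1_F(X_n)$.

\begin{proposition}\label{prop:tail}
Let Assumption~\ref{A3} hold, and let $0<\rho\le R_*$ and $r>0$. There is $N$ such that, for small $\ep$, $\tau_\rho$ is almost surely finite from every point and
\begin{equation}\label{eq:occ}
\Gamma_\pi(F)\le\sum_{n<N}\PP_\pi(X_n\in F)+e^{-r/\ep}
\end{equation}
for all $\pi$ and all Borel $F$. Every family of invariant probability measures satisfies \eqref{T}.
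\end{proposition}

\begin{proof}
Let $T_0=0<T_1<\cdots$ be the successive visits to $B_{R_*}$, starting in that ball. By \eqref{eq:hit} and the strong Markov property, there is $m$ with $\PP_x(\tau_\rho>T_{jm})\le2^{-j}$. Since
\[
\tau_\rho\le\sum_{j\ge0}(T_{j+1}-T_j)\mathbf 1_{\{\tau_\rho>T_j\}},
\]
Minkowski's inequality gives $\|\tau_\rho\|_{L^p(\PP_x)}\le C'e^{C/(p\ep)}$. In particular $\tau_\rho<\infty$ from every point. Now use H\"older's inequality and \eqref{eq:hit} at a sufficiently high level. This gives $N$ with $\EE_x[\tau_\rho;\tau_\rho>N]\le e^{-r/\ep}$ on $B_\rho$, and \eqref{eq:occ} follows.

If $\mu_\ep$ is invariant, decompose the stationary chain according to its last visit to $B_\rho$. This gives Kac's formula $\mu_\ep=\mu_\ep(B_\rho)\Gamma_\pi$ with $\pi=\mu_\ep(\cdot\mid B_\rho)$. Choose $M$ with $\cR(B_\rho,r)\subset B_{M-1}$. Then \eqref{eq:occ} and Lemma~\ref{lem:nstep}(b) give $\mu_\ep(\sB\setminus B_M)\le(N+1)e^{-(r-1)/\ep}$.
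\end{proof}

\section{From shadowing to large deviations for invariant measures}\label{sec:main}

\subsection{Quasipotentials and the Bellman equation}

\begin{definition}
Let $\oV$ be the lower semicontinuous envelope of $V$, and set
\[
\hV(y)=\inf\Bigl\{\sum_{k\le0}c(x_{k-1},x_k):\ x_0=y,\ \lim_{k\to-\infty}x_k=u_*\Bigr\}.
\]
Let $\cW$ be the set of good rate functions $W$ such that
\begin{equation}\label{eq:bell}
W(u_*)=0,\qquad W(y)=\inf_{x\in\sB}\{W(x)+c(x,y)\}\quad(y\in\sB).
\end{equation}
\end{definition}

We use the following form of asymptotic compactness:
\begin{equation}\label{C}\tag{C}
\text{if $r>0$, $\rho_n\to0$ and $y_n\in\cR(B_{\rho_n},r)$, then $(y_n)$ has a convergent subsequence.}
\end{equation}

If $W\in\cW$ and $W(y)<\infty$, the infimum in \eqref{eq:bell} is attained. Iterating, we obtain a \emph{calibrated sequence} $(y_k)_{k\le0}$ with
\[
y_0=y,\qquad W(y_k)=W(y_{k-1})+c(y_{k-1},y_k).
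\]
It is bounded and has finite total cost, so $y_k\to u_*$ by Lemma~\ref{lem:few}.

\begin{lemma}\label{lem:det}
\begin{enumerate}[label=(\alph*),nosep]
\item Under \eqref{C}, $\hV$ and $\oV$ belong to $\cW$, and $\hV\le W\le\oV$ for all $W\in\cW$. Moreover, for all $r,\delta>0$ there is $\rho>0$ with $\cR(B_\rho,r)\subset\{\hV\le r\}^\delta$.
\item Condition \eqref{Sh} holds if and only if \eqref{C} holds and $\oV=\hV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y_n\in\cR(B_{\rho_n},r_n)$ with $\rho_n\to0$ and $r_n\to r$. We claim that a subsequence converges to a point of $\{\hV\le r\}$. Index the corresponding orbits so that they end at time $0$, and extend them by $u_*$ before their start. By \eqref{C} and a diagonal argument, a subsequence converges at every time to a bounded sequence $(x_k)_{k\le0}$. We may assume that the lengths either tend to infinity or are constant. In the latter case the starting points converge to $u_*$. In both cases lower semicontinuity gives $\sum_kc(x_{k-1},x_k)\le r$, and Lemma~\ref{lem:few} proves the claim.

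The claim implies the last assertion of (a). It also shows that $\{\hV\le r\}$ is compact, because
\begin{equation}\label{eq:hatin}
\{\hV<r'\}\subset\cR(B_\rho,r')\qquad\text{for all }\rho,r'>0.
\end{equation}
Splitting off the last step gives \eqref{eq:bell} for $\hV$.

Since $\hV\le V$, we have $\hV\le\oV$, so $\oV$ is good. Continuity of $S$ gives $\oV(S(x,f))\le\oV(x)+J(f)$. Conversely, if $\oV(y)<\infty$, take orbits from $u_*$ of positive length whose endpoints tend to $y$ and whose energies tend to $\oV(y)$. By \eqref{C} their penultimate points have a limit point $x$, and lower semicontinuity gives $\oV(x)+c(x,y)\le\oV(y)$. Thus $\oV\in\cW$.

If $W\in\cW$, iteration of \eqref{eq:bell} gives $W\le V$, hence $W\le\oV$. A calibrated sequence shows that $\hV\le W$.

(b) Under \eqref{Sh}, a sequence as in \eqref{C} is totally bounded, since each $\cR_N(r+\delta)$ is. So \eqref{C} holds. By \eqref{eq:hatin} and \eqref{Sh}, $\hV(y)<r$ implies $\oV(y)\le r$, so $\oV=\hV$. Conversely, assume \eqref{C} and $\oV=\hV$. The compact set $\{\oV\le r\}$ is covered by the increasing open sets $\cR_N(r+\delta)^{\delta/2}$, hence by one of them. The last assertion of (a), with $\delta/2$, gives \eqref{Sh}.
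\end{proof}

\subsection{The stationary LDP and its converse}

Let $\pi$ be a probability measure on $B_\rho$. The \emph{reset kernel} $P_\ep^{\rho,\pi}$ makes one step of $P_\ep$ and, if the result lies in $B_\rho$, replaces it by an independent sample from $\pi$. A \emph{local modification} of $(P_\ep)$ is a family $(P_\ep^{\rho_\ep,\pi_\ep})$ with $\rho_\ep\to0$.

A reset moves the state by at most $2\rho_\ep$, so a local modification satisfies Assumption~\ref{A2} with the same map $S$. It also inherits Assumption~\ref{A3}, because the law of $\tau_{R_*}$ is unchanged when $\rho_\ep\le R_*$.

Suppose that Assumption~\ref{A3} holds, and fix $\rho\le R_*$. For small $\ep$, the reset chain regenerates whenever it lands in $B_\rho$, which happens almost surely from every point. Its unique invariant probability measure is therefore $\mu_\ep^{\rho,\pi}=\Gamma_\pi/\Gamma_\pi(\sB)$. With $N=N(\rho,r)$ from \eqref{eq:occ} we have $1\le\Gamma_\pi(\sB)\le N+1$. Hence, for every $k\ge0$,
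\begin{equation}\label{eq:reset}
\frac{\PP_\pi(X_k\in F,\ \tau_\rho>k)}{N+1}\le\mu_\ep^{\rho,\pi}(F)\le\sum_{n<N}\PP_\pi(X_n\in F)+e^{-r/\ep}.
\end{equation}
The probabilities here refer to the original chain.

\begin{theorem}[Criterion for the stationary LDP]\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose \eqref{Sh}. Then $\oV=\hV$ is a good rate function. Let $\mu_\ep$ be any invariant probability measures with $Z_\ep=\mu_\ep(B_R)>0$ for some fixed $R$. For every open $O$ and every bounded closed $F$,
\[
\liminf_{\ep\to0}\ep\log\frac{\mu_\ep(O)}{Z_\ep}\ge-\inf_O\oV,\qquad
\limsup_{\ep\to0}\ep\log\frac{\mu_\ep(F)}{Z_\ep}\le-\inf_F\oV.
\]
A family of invariant probability measures satisfies an LDP with a good rate function if and only if it satisfies \eqref{T}, and the rate function is then $\oV$.
\item Suppose Assumption~\ref{A3}. If \eqref{Sh} holds, then every family of invariant probability measures of $(P_\ep)$, or of any local modification, satisfies the LDP with good rate function $\oV$. If \eqref{Sh} fails, then some local modification has unique invariant probability measures for small $\ep$, and these satisfy no LDP with a good rate function.
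\end{enumerate}
\end{theorem}

\begin{proof}
(a) Proposition~\ref{prop:ratio}(a) gives the lower bound with $\oV$, since $\inf_OV=\inf_O\oV$. Let $F$ be bounded and closed, and let $0<r<\inf_F\hV$. By Lemma~\ref{lem:det}, $F$ is at positive distance from the compact set $\{\hV\le r\}$, hence from $\cR(B_\rho,r)$ for small $\rho$. Proposition~\ref{prop:ratio}(b) gives the upper bound with $\hV$, which equals $\oV$.

Under \eqref{T} we can choose $R$ with $Z_\ep\ge\frac12$ for small $\ep$, and split a closed set into its parts inside and outside a large ball. This gives the full LDP. Conversely, an LDP with a good rate function implies \eqref{T}.

(b) The first assertion follows from (a) and Proposition~\ref{prop:tail}. Suppose that \eqref{Sh} fails for some $r,\delta$. For every large $j$, choose
\[
y_j\in\cR(B_{1/j},r)\setminus\cR_j(r+\delta)^\delta.
\]
Let $x_j$ be the last point in $B_{1/j}$ of a corresponding orbit. The finitely many later points are at positive distance from that ball. Put $D=\cR(\{u_*\},r+\delta)$, and fix $\rho=1/j$. By \eqref{eq:reset} and Lemma~\ref{lem:nstep}, for small $\ep$,
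\begin{align}
\mu^{\rho,\pi}_\ep(B(y_j,\delta/4))&\ge e^{-(r+\delta/4)/\ep}&&\text{if $\pi$ is the point mass at $x_j$},\label{eq:even}\\
\mu^{\rho,\pi}_\ep(\sB\setminus D^{\delta/4})&\le e^{-(r+3\delta/4)/\ep}&&\text{if $\pi$ is the point mass at $u_*$}.\label{eq:odd}
\end{align}
Choose $\ep_j\downarrow0$ strictly so that both bounds hold for $\ep\le\ep_j$. For $\ep\in(\ep_{j+1},\ep_j]$ take $\rho_\ep=1/j$, and reset to $x_j$ if $j$ is even and to $u_*$ if $j$ is odd.

Suppose that the resulting measures satisfy an LDP with good rate function $W$. By \eqref{eq:odd} and the LDP lower bound, $W\ge r+3\delta/4$ on the open set $\{\dist(\cdot,D)>\delta/4\}$. So the compact set $K=\{W\le r+\delta/2\}$ lies in $D^{\delta/2}$, and hence in $\cR_N(r+\delta)^{\delta/2}$ for some $N$. For $j\ge N$, the ball $B(y_j,\delta/4)$ is then contained in the closed set $\sB\setminus K^{\delta/4}$. The LDP upper bound for this set contradicts \eqref{eq:even}.
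\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(a) contains the LDP of \cite[Theorem~3.9]{BFZ}. Assumption~2 and Lemma~3.5 of that paper give our Assumption~\ref{A1}, and its finite time estimates give Assumption~\ref{A2}. Sampling paths at integer times shows that $V$ and $\hV$ are its two quasipotentials. Its Lemma~3.4 gives \eqref{C} for long orbits, while orbits of bounded length are handled by uniform continuity. Finally, its finite path approximation says that $V=\hV$. So \eqref{Sh} holds by Lemma~\ref{lem:det}(b).
\end{remark}

\subsection{Identification of all possible rate functions}

\begin{theorem}\label{thm:class}
Let Assumptions~\ref{A1} and~\ref{A2} and condition \eqref{C} hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $\mu_\ep$ be invariant probability measures satisfying \eqref{T}. Every sequence $\ep\to0$ has a subsequence along which an LDP holds with a rate function in $\cW$.
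\item Under Assumption~\ref{A3}, for every $W\in\cW$ there is a local modification whose unique invariant probability measures satisfy the LDP with rate function $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The proof of Theorem~\ref{thm:main}(a) gives the lower bound with $\oV$ and the upper bound with the good rate function $\hV$. On a Polish space, such an upper bound implies exponential tightness along sequences, and an exponentially tight sequence has a subsequence satisfying an LDP with a good rate function $W$ \cite[Lemma~3.3 and Theorem~3.7]{FK}. We work along this subsequence. The lower bound gives $W(u_*)=0$.

The Bellman equation is obtained as in \cite{Puh}; we include a proof. Let $y=S(x,f)$ and $\delta,\gamma>0$. For some $\eta>0$, invariance and Assumption~\ref{A2} give
\[
\mu_\ep(B(y,\delta))\ge\mu_\ep(B(x,\eta))\,e^{-(J(f)+\gamma)/\ep}.
\]
Hence $W\le W'$, where $W'(y)=\inf_x\{W(x)+c(x,y)\}$.

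The function $W'$ is lower semicontinuous, because $W$ is good. Let $0<r<W'(y)$, and choose $\delta$ with $W'>r$ on $B(y,3\delta)$. Put $h=r/n$ and $K_i=\{W\le ih\}$ for $1\le i\le n$. Choose $\eta>0$ so that $\|S(x,f)-S(x',f)\|<\delta$ whenever $x'\in K_n$, $\|x-x'\|<\eta$ and $f\in\cU_r$. Let $D_1=K_1^\eta$ and $D_i=K_i^\eta\setminus K_{i-1}^\eta$ for $i\ge2$. The LDP gives
\[
\mu_\ep(D_i)\le e^{-((i-1)h-o(1))/\ep},\qquad\mu_\ep(\sB\setminus K_n^\eta)\le e^{-(r-o(1))/\ep}.
\]
For $x\in D_i$ we have $S(x,\cU_{r-ih})\subset\{W'\le r\}^\delta$, so $P_\ep(x,B(y,\delta))\le e^{-(r-ih-o(1))/\ep}$ uniformly. Summing over $i$ and using invariance, we obtain $W(y)\ge r-h$. Thus $W=W'$.

(b) Fix $\rho\le R_*$. Choose points $x_1=u_*,x_2,\dots$ in $B_\rho\cap\{W<\infty\}$ such that the pairs $(x_i,W(x_i))$ are dense in the graph of $W$ over that set. Let $\pi_\ep$ give $x_i$ a mass proportional to $2^{-i}e^{-W(x_i)/\ep}$. The normalising sum lies in $[\frac12,1]$. We show that $\mu_\ep^{\rho,\pi_\ep}$ satisfies the LDP with rate function $W$.

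Let $F=\sB\setminus\{W\le r\}^\delta$. By \eqref{eq:bell}, orbits from $x_i$ of energy at most $r-W(x_i)$ stay in $\{W\le r\}$. So Lemma~\ref{lem:nstep}(b) gives
\[
\PP_{x_i}(X_n\in F)\le e^{-(r-W(x_i)-\gamma)/\ep}
\]
uniformly in $i$; the bound is trivial if $W(x_i)>r$. Thus $\PP_{\pi_\ep}(X_n\in F)\le2e^{-(r-\gamma)/\ep}$, and \eqref{eq:reset} gives the upper bound.

Let $O$ be open and $y\in O$ with $W(y)<\infty$. Let $y_{-k}$ be the last point in $B_\rho$ of a calibrated sequence ending at $y$. There is an orbit from $y_{-k}$ to $y$ of energy at most $W(y)-W(y_{-k})+\gamma$ whose later points lie outside $B_\rho$. Choose $x_i$ close to $y_{-k}$ with $W(x_i)\le W(y_{-k})+\gamma$. The same controls lead from $x_i$ into $O$ without returning to $B_\rho$. Lemma~\ref{lem:nstep}(a) and \eqref{eq:reset} give the lower bound.

Finally, the LDP with rate function $W$ is equivalent to the validity, for small $\ep$, of each of the countably many inequalities
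\[
\mu_\ep(\sB\setminus\{W\le r\}^\delta)\le e^{-(r-\gamma)/\ep},\qquad
\mu_\ep(O)\ge e^{-(\inf_OW+\gamma)/\ep}.
\]
Here $r,\delta,\gamma$ are positive rationals and $O$ runs through a countable base. Choose $\ep_j\downarrow0$ so that the first $j$ inequalities hold for $\rho=1/j$ and $\ep\le\ep_j$. Then take $\rho_\ep=1/j$ on $(\ep_{j+1},\ep_j]$.
\end{proof}

\section{Stabilisability and its optimality}\label{sec:stab}

\subsection{A local condition for shadowing}\label{sec:steer}

\begin{proposition}\label{prop:stab}
Suppose that, for an equivalent norm on $\sB$, there are $\theta<1$ and $\rho_0,C_0>0$ with the following property. For all $x,x'\in B_{\rho_0}$ and $\|f\|\le\rho_0$ there is $f'\in\cU$ such that
\begin{equation}\label{eq:steer}
\|f'-f\|\le C_0\|x'-x\|,\qquad\|S(x',f')-S(x,f)\|\le\theta\|x'-x\|.
\end{equation}
Then \eqref{Sh} holds.
\end{proposition}

\begin{proof}
Condition \eqref{Sh} is unaffected by renorming, so we use the given norm. Fix $r,\delta>0$. Orbits from $B_1$ of energy at most $r$ stay in a ball $B_M$. Call step $k$ of such an orbit \emph{bad} if $x_{k-1}\notin B_{\rho_0/2}$ or $\|f_k\|>\rho_0$. By Lemma~\ref{lem:few}, the number of bad steps is at most some $m$ that depends only on $r$.

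Let $\varpi$ be a nondecreasing modulus of continuity of $S$ on $B_{M+1}\times\cU_r$, with $\varpi(t)\ge t$. Let $\eta=\varpi^{\circ m}(\rho)$ be its $m$-th iterate at $\rho$. Then $\eta\to0$ as $\rho\to0$, and we take $\rho$ so small that $\eta<\min\{1,\rho_0/2,\delta\}$.

Let $y\in\cR(B_\rho,r)$, and discard the part of its orbit before the last visit to $B_\rho$. By Lemma~\ref{lem:few}, the remaining orbit $x_0,\dots,x_n=y$ has length at most some $N=N(\rho,r)$. Construct an orbit from $x_0'=u_*$ by using $f_k'=f_k$ at bad steps and \eqref{eq:steer} at all other steps.

A bad step replaces the error $e=\|x'_{k-1}-x_{k-1}\|$ by at most $\varpi(e)$, and any other step replaces it by at most $\theta e$. So all errors are at most $\eta$, and the construction is legitimate. The steps that are not bad form at most $m+1$ runs, on each of which the error decays geometrically. Hence
\[
\sum_k\|f_k'-f_k\|^2\le\frac{C_0^2(m+1)\eta^2}{1-\theta^2}.
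\]
For small $\rho$ the new orbit therefore has energy at most $r+\delta$, and it ends within $\delta$ of $y$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let Assumptions~\ref{A1}--\ref{A3} hold, and let $S$ be continuously differentiable near $(u_*,0)$. Suppose that $D_xS(u_*,0)+D_fS(u_*,0)\mathsf K$ has spectral radius less than one for some bounded linear $\mathsf K:\sB\to\cU$. Then every family of invariant probability measures satisfies the LDP with good rate function $\oV$.
\end{corollary}

\begin{proof}
Choose an equivalent norm in which this operator has norm less than one. The mean value inequality gives \eqref{eq:steer} with $f'=f+\mathsf K(x'-x)$. Apply Proposition~\ref{prop:stab} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Hautus dichotomy and a planar counterexample}

Let $A\in\RR^{d\times d}$ have no eigenvalue with positive real part, and let $\Sigma\ne0$ be a real matrix with $d$ rows. Consider
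\begin{equation}\label{eq:sde}
dX=b(X)\,dt+\sqrt\ep\,\Sigma\,dW.
\end{equation}
Call a smooth drift $b$ \emph{admissible} if $b(0)=0$, $Db(0)=A$, and \eqref{eq:sde} is globally well posed and satisfies Assumptions~\ref{A1}--\ref{A3} with $u_*=0$.

\begin{theorem}\label{thm:hautus}
The following are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item There is no nonzero complex row vector $\ell$ with $\ell\Sigma=0$ and $\ell A=i\omega\ell$ for some $\omega\in\RR$.
\item For every admissible drift, every family of invariant probability measures of \eqref{eq:sde} satisfies an LDP.
\end{enumerate}
If (a) holds, the rate function is $\oV$. If (a) fails, (b) is violated by a real analytic drift.
\end{theorem}

\begin{theorem}\label{thm:planar}
For $A=\operatorname{diag}(-1,0)$ and $\Sigma=(1,0)^{\mathsf T}$ there is an admissible drift such that \eqref{eq:sde} has a unique invariant probability measure $\mu_\ep$ for each $\ep\in(0,1]$, and $(\mu_\ep)$ satisfies no LDP.
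\end{theorem}

The equation in Theorem~\ref{thm:planar} satisfies \eqref{T}, by Proposition~\ref{prop:tail}. The bounds below show that it meets all the hypotheses of \cite[Theorem~3.9]{BFZ} except the finite path approximation.

\paragraph{The construction.}
Suppose that $\ell$ and $\omega$ violate (a). If $\omega=0$, take $\ell$ real. If $\omega\ne0$, then $\ell$ maps $\RR^d$ onto $\mathbb C$. In both cases $\ker\ell\subset\RR^d$ is invariant under $A$ and contains the range of $\Sigma$. Using the real Jordan form on $\ker\ell$, choose coordinates $x=(x_1,\dots,x_q)$, each real or complex, in which
\[
x_q=\ell x,\qquad(Ax)_j=\alpha_jx_j+\sum_{k>j}A_{jk}x_k,\qquad\operatorname{Re}\alpha_j\le0,\quad\alpha_q=i\omega.
\]
Write $x=(w,y)$ with $y=x_q$. The noise acts only on $w$. Choose a real linear functional $s=s(w)$ such that $\beta=s(\Sigma W)$ is a standard Brownian motion.

Let $g$ be smooth, with $g(0)=0$, $1\le g'\le2$ and $|g''|\le1$. Given a vector field $\tilde b$ with $\tilde b(0)=0$ and $D\tilde b(0)=A$, define
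\[
\Theta(w,y)=(w,\zeta),\quad\zeta=e^{g(s)}y,\qquad b=(D\Theta)^{-1}\,\tilde b\circ\Theta.
\]
The map $\Theta$ is a diffeomorphism with $D\Theta(0)=I$, so $b(0)=0$ and $Db(0)=A$. We use two choices.

\emph{Case I (any pair violating (a)).} Take
\[
\tilde b(x)_j=(Ax)_j-|x_j|^2x_j,\qquad g(s)=s+\log\frac{1+e^s}2,\qquad\psi=0.
\]
Then $b$ is analytic and $g''>0$.

\emph{Case II (the planar pair).} Take $s=w$ and $\tilde b(w,\zeta)=(-w,-\zeta^3+\psi(w))$. Here $\psi$ is smooth, $0\le\psi\le1$, and $\psi(w)>0$ exactly when $w<-1$. The function $g$ is chosen later.

In both cases It\^o's formula gives
\begin{equation}\label{eq:zeta}
d\zeta=\Bigl[\bigl(i\omega-|\zeta|^2+\tfrac\ep2(g''+g'^2)(s)\bigr)\zeta+\psi(s)\Bigr]dt+\sqrt\ep\,g'(s)\zeta\,d\beta.
\end{equation}
The point of the construction is that the term $\frac\ep2g''$ affects the stability of $\{\zeta=0\}$ but does not appear in the skeleton.

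\begin{lemma}\label{lem:adm}
In both cases $b$ is admissible.
\end{lemma}

\begin{proof}
Bounded sets correspond under $\Theta$, so we estimate in the coordinates $(w,\zeta)$. Along a controlled path with control $f$, when $|\zeta|\ge2$,
\[
\frac d{dt}\log|\zeta|\le-|\zeta|^2+2|f|+1\le|f|^2.
\]
So $\zeta$ is bounded in terms of its initial value and the energy. In Case I, the remaining coordinates of $\Theta(x)$, again denoted $x_j$, satisfy
\[
\frac d{dt}|x_j|\le-|x_j|^3+C\sum_{k>j}|x_k|+C|f|.
\]
They are bounded by downward induction, using $|f|\le1+|f|^2$. For $f=0$ the same induction gives convergence to $0$, uniformly on bounded sets. In Case II we have $\dot w=-w+f$. For $f=0$ the term $\psi(w)$ vanishes after a bounded time, and the same conclusions follow.

These bounds and the smoothness of $b$ give Assumption~\ref{A1}. They also reduce Assumption~\ref{A2} to the classical theorem for bounded Lipschitz drifts \cite{FW}, by changing $b$ outside a large ball. Finally, let $L_\ep$ be the generator and $\Psi=1+|w|^2+|\zeta|^2$. Then $L_\ep\Psi\le C-\Psi$ for $\ep\le1$. This gives nonexplosion and \eqref{eq:lyap}.
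\end{proof}

\begin{lemma}\label{lem:low}
Let $\mu_\ep$ be a Krylov-Bogoliubov limit for the solution starting at $(w,\zeta)=(0,1)$, and put $\lambda_\ep=\int g''(s)\,d\mu_\ep$. Suppose that $\lambda_\ep>0$ and $\ep\log\lambda_\ep\to0$ along a sequence $\ep\to0$. Then for every $\gamma>0$ there is $\delta>0$ such that, along that sequence,
\[
\liminf\ep\log\mu_\ep(|\zeta|\ge\delta)\ge-\gamma.
\]
\end{lemma}

\begin{proof}
This solution never meets $\{\zeta=0\}$, and in Case II it has $\zeta>0$. By \eqref{eq:zeta}, on the relevant part of the state space and for $p\ge2$,
\begin{align}
d\log|\zeta|&=\Bigl(-|\zeta|^2+\frac\ep2g''+\frac\psi{|\zeta|}\Bigr)dt+\sqrt\ep\,g'\,d\beta,\label{eq:log}\\
p^{-1}L_\ep|\zeta|^p&=-|\zeta|^{p+2}+\frac\ep2(g''+pg'^2)|\zeta|^p+\psi|\zeta|^{p-1}.\label{eq:mom}
\end{align}
By \eqref{eq:mom}, all moments of $\zeta$ are bounded uniformly in time. Put $m_p=\int|\zeta|^p\,d\mu_\ep$. Drop the term $\psi/|\zeta|\ge0$ in \eqref{eq:log}, take expectations and average in time. Since $\EE\log|\zeta_T|$ is bounded above, we get $m_2\ge\ep\lambda_\ep/2$.

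Integrating \eqref{eq:mom} against $\mu_\ep$ and using $p/2\le g''+pg'^2\le5p$, we obtain
\[
\frac{p\ep}4m_p\le m_{p+2}\le\frac{5p\ep}2m_p+m_{p-1}.
\]
Fix $\theta\in(0,1)$ and let $n=\lfloor\theta/\ep\rfloor$. Take $p=4n$ in the right inequality. By Jensen's inequality, $t=m_{p+2}^{1/(p+2)}$ satisfies $t^3\le10t+1$. Hence $t\le4$ and $m_{4n}\le4^{4n}$. The left inequality gives $m_{2n}\ge m_2(\ep/2)^{n-1}(n-1)!$, so
\[
\liminf n^{-1}\log m_{2n}\ge\log\frac\theta{2e}.
\]
Take $\delta^2=\theta/6$. Eventually $\delta^{2n}\le m_{2n}/2$, and the Cauchy-Schwarz inequality gives $\mu_\ep(|\zeta|\ge\delta)\ge m_{2n}^2/(4m_{4n})$. Thus
\[
\liminf\ep\log\mu_\ep(|\zeta|\ge\delta)\ge-2\theta\log(32e/\theta).
\]
The right side tends to zero as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hautus}]
Suppose (a). By the Hautus test \cite{Hau} there is a matrix $K_0$ such that all eigenvalues of $A+\Sigma K_0$ have negative real part. The map $S$ is continuously differentiable near $(0,0)$, with derivative
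\[
(x,f)\longmapsto e^Ax+\int_0^1e^{(1-t)A}\Sigma f(t)\,dt.
\]
For $(\mathsf Kx)(t)=K_0e^{t(A+\Sigma K_0)}x$, the operator in Corollary~\ref{cor:stab} is $e^{A+\Sigma K_0}$. This proves (b), with rate function $\oV$.

Suppose that (a) fails, and use Case I. For the measures of Lemma~\ref{lem:low}, $\int\Psi\,d\mu_\ep$ is bounded and $g''>0$, so $\lambda_\ep$ is bounded away from zero. Hence $\mu_\ep(|\zeta|\ge\delta)\ge e^{-1/\ep}$ for some $\delta>0$ and all small $\ep$. On the other hand, the subspace $\{\zeta=0\}$ is invariant. Krylov-Bogoliubov limits starting at $0$ are therefore invariant measures $\mu^0_\ep$ carried by it.

Choose $\mu^0_\ep$ when $1/\ep$ is an integer, and $\mu_\ep$ otherwise. A rate function for this family would be infinite on the open set $\{\zeta\ne0\}$, and finite somewhere on its closed subset $\{|\zeta|\ge\delta\}$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
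We use Case II. In the original coordinates the equation is
\[
dw=-w\,dt+\sqrt\ep\,dW,\qquad
\dot y=\bigl(wg'(w)-e^{2g(w)}y^2\bigr)y+e^{-g(w)}\psi(w).
\]

\emph{Uniqueness.} Let $(w_t)_{t\in\RR}$ be the stationary Ornstein-Uhlenbeck process. Because of the cubic damping, $|y(t)|$ is bounded in terms of $\sup_{[t-1,t]}|w|$ alone, whatever the value of $y(t-1)$. So there are a smallest solution $y^-$ and a largest solution $y^+$ defined on all of $\RR$. They are monotone limits of solutions started in the remote past, and are jointly stationary.

While $w\in[-3,-2]$ and $y\le0$, the derivative $\dot y$ is bounded below by a positive constant. Almost surely, $w$ makes arbitrarily long stays in $[-3,-2]$ in the remote past. Since $\{y>0\}$ is forward invariant, it follows that $y^->0$. Then
\[
\frac d{dt}\log\frac{y^+}{y^-}\le-e^{2g(w)}\bigl((y^+)^2-(y^-)^2\bigr)\le0.
\]
A stationary nonincreasing process is constant, so $y^+=y^-$. Every invariant probability measure is the law at time $0$ of a stationary solution on $\RR$. It is therefore unique, is carried by $\{\zeta>0\}$, and is the measure $\mu_\ep$ of Lemma~\ref{lem:low}.

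\emph{Choice of $g$.} Let $0\ne\phi\in C_c^\infty((1,2))$ with $0\le\phi\le1$, and let $s_k=2^{-2^k}$. Define $g$ by
\[
g(0)=0,\qquad g'(0)=\tfrac32,\qquad g''(s)=\sum_{k\ge1}(-1)^ks_k^k\,\phi(s/s_k).
\]
The summands have disjoint supports in $(0,\frac12)$, and the $j$-th derivative of the $k$-th is $O(s_k^{k-j})$. So $g$ is smooth, $1\le g'\le2$ and $|g''|\le1$.

For $\ep_k=2s_k^2$, the stationary law of $w$ is that of $s_kZ$, with $Z$ standard normal. The summands of index greater than $k$ contribute at most $s_{k+1}^{k+1}$ to $\lambda_{\ep_k}$ in absolute value. Those of smaller index contribute at most $\PP(s_kZ>s_{k-1})\le e^{-1/(2s_k)}$. Hence
\begin{equation}\label{eq:osc}
\lambda_{\ep_k}\sim(-1)^ks_k^k\,\EE\phi(Z),\qquad\ep_k\log|\lambda_{\ep_k}|\to0.
\end{equation}

\emph{Odd indices.} Let $\ep=\ep_k$ with $k$ large and odd, so that $\lambda=\lambda_\ep<0$, and consider the stationary solution. Since $w/\sqrt\ep$ is a fixed continuous Gaussian process, there are $c_0,C>0$ with $\PP(\min_{[0,1]}w<-1)\le Ce^{-c_0/\ep}$. Put $T=e^{c_0/(2\ep)}$. Outside an event of probability at most $C/T$, we have $\psi(w)=0$ on $[0,T]$, and then \eqref{eq:log} gives
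\[
\log\zeta_T\le\log\zeta_0+Y,\qquad Y=\frac\ep2\int_0^Tg''(w_t)\,dt+\sqrt\ep\int_0^Tg'(w_t)\,dW_t.
\]
Here $\EE Y=\ep\lambda T/2$, and $\operatorname{Var}Y\le CT$ by the spectral gap of $w$. Chebyshev's inequality gives
\[
\PP(Y\ge\ep\lambda T/4)\le\frac C{\ep^2\lambda^2T},\qquad\PP(\zeta_0\ge T)\le\frac C{T^2}.
\]
Outside these three events $\log\zeta_T\le\log T-\ep|\lambda|T/4$, which tends to $-\infty$ by \eqref{eq:osc}. So for every $\delta>0$,
\begin{equation}\label{eq:oddk}
\limsup_{k\text{ odd}}\ep_k\log\mu_{\ep_k}(\zeta>\delta/2)\le-c_0/2.
\end{equation}

\emph{Even indices.} By \eqref{eq:osc} and Lemma~\ref{lem:low}, there is $\delta>0$ with
\[
\liminf_{k\text{ even}}\ep_k\log\mu_{\ep_k}(\zeta\ge\delta)\ge-c_0/4.
\]
A rate function would thus have infimum at most $c_0/4$ on the closed set $\{\zeta\ge\delta\}$. By \eqref{eq:oddk}, it would be at least $c_0/2$ on the larger open set $\{\zeta>\delta/2\}$. So no LDP holds.
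\end{proof}

\section{SPDEs with degenerate multiplicative noise}\label{sec:spde}

In each example we verify Assumptions~\ref{A1} and~\ref{A2}, inequality \eqref{eq:lyap}, and \eqref{eq:steer} with $f'=f$. The result then follows from Proposition~\ref{prop:stab} and Theorem~\ref{thm:main}. The function $\oV$ is always that of the skeleton under consideration.

\subsection{Two-dimensional Navier-Stokes equations}

We work on a two-dimensional torus with mean zero fields, or on a smooth bounded planar domain with no-slip boundary conditions. Let $H$ be the usual divergence-free $L^2$ space, with norm $|\cdot|$. Let $A$ be the Stokes operator, $\lambda_1$ its first eigenvalue, and $\mathcal N$ the convection term. The space $\cV=D(A^{1/2})$ has norm $\|u\|=|A^{1/2}u|$. For $\nu>0$, consider
\begin{equation}\label{eq:NS}
du+[\nu Au+\mathcal N(u)]\,dt=\sqrt\ep\,G(u)R_\ep\,dW.
\end{equation}
The map $G:H\to\mathcal L(H)$ is globally Lipschitz. The $R_\ep$ are self-adjoint Hilbert-Schmidt contractions such that
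\[
R_\ep\to I\text{ strongly},\qquad\varrho_\ep:=\ep\|R_\ep\|_{\rm HS}^2\to0.
\]
This includes the setting of \cite[Section~4]{BFZ}. The equation is well posed by \cite{LR}. Its skeleton is $\dot z+\nu Az+\mathcal N(z)=G(z)f$.

\begin{theorem}\label{thm:NS}
Every family of invariant probability measures of \eqref{eq:NS} satisfies the LDP in $H$ with good rate function $\oV$.
\end{theorem}

\begin{proof}
\emph{Deterministic properties.} Let $z=z_f^x$ and $w=z_{f'}^{x'}-z$. The cancellation $\langle\mathcal N(z),z\rangle=0$ and the bound $|\langle\mathcal N(z+w)-\mathcal N(z),w\rangle|\le C|w|\|w\|\|z\|$ give
\begin{align}
\tfrac d{dt}|z|^2+\nu\|z\|^2&\le C|f|^2(1+|z|^2),\label{eq:NS1}\\
\tfrac d{dt}|w|^2+\nu\|w\|^2&\le C(\|z\|^2+|f'|^2)|w|^2+2\langle G(z)(f'-f),w\rangle.\label{eq:NS2}
\end{align}
By Gronwall's inequality, $\sup_t|z|^2$ and $\int\|z\|^2dt$ are bounded in terms of $|x|$ and the energy, and $S$ is Lipschitz on bounded sets. For $f=0$ the solution decays exponentially. For $f'=f$,
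\[
|w(1)|^2\le\exp\Bigl(-\nu\lambda_1+C\int_0^1(\|z\|^2+|f|^2)\,dt\Bigr)|w(0)|^2.
\]
By \eqref{eq:NS1} the integral is small when $x$ and $f$ are small. This proves \eqref{eq:steer}.

For compactness, take $x'=x$ and $f'=f_n\rightharpoonup f$. The differences $w_n$ are bounded in $L^2(0,1;\cV)\cap H^1(0,1;\cV')$, so a subsequence converges in $L^2(0,1;H)$. Along it,
\[
\sup_{t\le1}\Bigl|\int_0^t\langle G(z)(f_n-f),w_n\rangle\,ds\Bigr|\to0,
\]
and \eqref{eq:NS2} gives $w_n\to0$ in $C([0,1];H)$. Thus $S(x,\cU_r)$ is compact, and Assumption~\ref{A1} holds.

\emph{Lyapunov inequality.} It\^o's formula gives
\[
\tfrac d{dt}\EE|u|^2+2\nu\,\EE\|u\|^2\le C\varrho_\ep(1+\EE|u|^2).
\]
This yields \eqref{eq:lyap} with $\Psi=1+|x|^2$ for small $\ep$.

\emph{Finite time uniform LDP.} Let $u$ solve \eqref{eq:NS} with the additional drift $G(u)R_\ep f$. By the criterion of Salins \cite[Theorems~2.10 and~2.13]{Sal}, Assumption~\ref{A2} follows if $w=u-z_f^x$ tends to zero in probability in $C([0,1];H)$, uniformly over bounded initial sets and predictable controls of bounded energy. For $M>0$ put
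\[
\kappa_{\ep,M}=\sup_{\|v\|\le M}\|(R_\ep-I)G(v)^*A^{-1/2}\|_{\mathcal L(H)}.
\]
The set $\{G(v)^*A^{-1/2}h:\|v\|\le M,\ |h|\le1\}$ is relatively compact in $H$. Hence $\kappa_{\ep,M}\to0$ as $\ep\to0$.

Write $z=z^x_f$. The term $\langle G(z)(R_\ep-I)f,w\rangle$ is at most $\kappa_{\ep,M}|f|\|w\|$ when $\|z\|\le M$, and at most $C(1+|f|^2|w|^2)$ otherwise. Until $|w|$ reaches $1$, It\^o's formula therefore gives
\[
d|w|^2\le C(\|z\|^2+|f|^2)|w|^2\,dt+C\bigl(\varrho_\ep+\kappa_{\ep,M}^2|f|^2+\mathbf 1_{\{\|z\|>M\}}\bigr)dt+d\mathcal M,
\]
where the stopped martingale satisfies $\langle\mathcal M\rangle_1\le C\ep$. By \eqref{eq:NS1}, $\int_0^1\mathbf 1_{\{\|z\|>M\}}dt\le C/M^2$. Gronwall's inequality, applied pathwise, bounds the stopped supremum of $|w|^2$ by
\[
C\bigl(\varrho_\ep+\kappa_{\ep,M}^2+M^{-2}+\sup_{t\le1}|\mathcal M_t|\bigr).
\]
Let $\ep\to0$ and then $M\to\infty$.
\end{proof}

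\subsection{Reaction-diffusion and Allen-Cahn equations}

Both remaining examples have the form
\begin{equation}\label{eq:RD}
du=[Au+F(u)]\,dt+\sqrt\ep\,G(u)Q\,dW
\end{equation}
on a space $E$ of continuous functions with the maximum norm. Here $W$ is cylindrical on $H=L^2$. The operator $G(u)$ is multiplication by $g(\xi,u(\xi))$, where $g$ is continuous and globally Lipschitz in its second variable, uniformly in $\xi$. In the settings of \cite[Sections~5 and~6]{BFZ} the following facts are available.
\begin{enumerate}[label=(F\arabic*),nosep]
\item For controls of energy at most $r$, $\sup_t\|z_f^x(t)\|_E\le C_r(1+\|x\|_E)$, whatever the duration.
\item For $\ep\le1$, $\EE\|u^x_\ep(1)\|_E\le\frac13\|x\|_E+C$.
\item For bounded multipliers $M$ and $0<t\le1$, $\|e^{tA}MQ\|_{\mathcal L(H,E)}\le C\|M\|_\infty t^{-\chi/2}$, with $\chi<1$.
\item The map $(x,f)\mapsto z_f^x\in C([0,1];E)$ is Lipschitz on bounded sets.
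\item The finite time action has compact sublevels, and the Freidlin-Wentzell LDP holds uniformly on bounded initial sets.
\end{enumerate}
For (F1) and (F2) see Remark~5.5 and the proofs of Lemmas~5.4 and~6.1 in \cite{BFZ}. Fact (F3) is its Lemma~5.2, and (F4) is established in the proofs of its Theorem~5.7 and Proposition~6.3. For (F5) see \cite[Theorems~5.1, 6.2 and~6.3]{CR04}. None of these arguments uses controllability or a lower bound on $g$. It remains to check Assumption~\ref{A1}(iii) and \eqref{eq:steer}.

\begin{theorem}\label{thm:RD}
Let parts (i)--(iv) of \cite[Assumption~5]{BFZ} hold. In particular, $A$ is a diagonal uniformly elliptic operator, with Dirichlet conditions or with co-normal conditions and positive killing, and $F(0)=0$. Suppose that $F(u)(\xi)=\mathsf f(\xi,u(\xi))$, with $\mathsf f$ locally Lipschitz in its second variable uniformly in $\xi$, and that monotonicity holds pointwise:
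\[
h_i\bigl(\mathsf f_i(\xi,a+h)-\mathsf f_i(\xi,a)\bigr)\le0\qquad\text{whenever }|h_i|=|h|_\infty.
\]
Then every family of invariant probability measures of \eqref{eq:RD} satisfies the LDP in $E$ with good rate function $\oV$. Part (v) of that assumption, which is Hypothesis~5 of \cite{CR05}, is not required.
\end{theorem}

\begin{proof}
Let $|a|_\infty,|a+h|_\infty\le M$, and let $\Lambda>0$ be a Lipschitz constant of $\mathsf f$ on the ball of radius $3M$. Let $h'$ be $h$ with its $i$-th entry replaced by $|h|_\infty$. Monotonicity gives
\[
\mathsf f_i(a+h)-\mathsf f_i(a)\le\mathsf f_i(a+h)-\mathsf f_i(a+h')\le\Lambda(|h|_\infty-h_i).
\]
Together with the symmetric lower bound, this shows that $|\Lambda h+\mathsf f(a+h)-\mathsf f(a)|_\infty\le\Lambda|h|_\infty$.

Consider two skeletons bounded by $M$ and driven by the same control $f$. Let $d(t)=\|z_f^{x'}(t)-z_f^x(t)\|_E$ and $d_*=\max_{[0,1]}d$. Write the mild equation with the semigroup $e^{t(A-\Lambda)}$. Since $e^{tA}$ is a contraction on $E$, (F3) gives
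\[
d(t)\le e^{-\Lambda t}\|e^{tA}\|\,d(0)+(1-e^{-\Lambda t})d_*+C\|f\|\,d_*.
\]
Evaluating at a maximum point gives $d_*\le(1+C'\|f\|)d(0)$ for small $f$. Hence
\[
d(1)\le\bigl[1-e^{-\Lambda}(1-\|e^A\|)+C''\|f\|\bigr]d(0).
\]
We have $\|e^A\|_{\mathcal L(E)}<1$, by the strong maximum principle for the Dirichlet components and by the killing for the others. This proves \eqref{eq:steer}. Taking $f=0$ and $x'=0$, with $M$ given by (F1), proves Assumption~\ref{A1}(iii).
\end{proof}

\begin{theorem}\label{thm:AC}
Let $L>0$, and let $g$ be continuous and globally Lipschitz in its second variable, uniformly in $\xi$. Every family of invariant probability measures of
\[
\partial_tu=\partial_\xi^2u+u-u^3+\sqrt\ep\,g(\xi,u)\,\partial_tW,\qquad u(t,\pm L)=\pm1,
\]
with space-time white noise on $(-L,L)$, satisfies the LDP in the supremum metric with good rate function $\oV$.
\end{theorem}

\begin{proof}
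Subtracting $\xi/L$ gives an equation of the form \eqref{eq:RD} with $Q=I$. The uncontrolled flow does not depend on $g$. By \cite[Proposition~6.3 and Lemma~3.5]{BFZ}, applied with $g\equiv1$, it converges uniformly on bounded sets to the unique stationary profile $m$.

We show that $m$ is linearly stable. It satisfies
\[
(m')^2=\tfrac12(m^2-1)^2+m'(L)^2.
\]
Here $m'(L)\ne0$, since otherwise $m\equiv1$. So $m'>0$ on $[-L,L]$. The operator $\mathcal L=\partial_\xi^2+1-3m^2$ annihilates $m'$. Let $\varphi>0$ be its principal Dirichlet eigenfunction, with eigenvalue $\lambda_*$. Integration by parts gives
\[
\lambda_*\int_{-L}^L\varphi m'\,d\xi=m'(L)\varphi'(L)-m'(-L)\varphi'(-L)<0.
\]
Since $\|e^{t\mathcal L}\|_{\mathcal L(H,E)}\le Ct^{-1/4}$ for $0<t\le1$, the spectral radius of $e^{\mathcal L}$ on $E$ is at most $e^{\lambda_*}<1$.

Let $x,x'\in B_\rho$ and $\|f\|\le\rho\le1$. The difference $h$ of the two skeletons $z'$ and $z$ satisfies
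\[
\partial_th=\mathcal Lh+ah+(G(z')-G(z))f.
\]
By (F4), $\|a\|_\infty\le C\rho$ and $\sup_{[0,1]}\|h\|_E\le C\|h(0)\|_E$. Duhamel's formula therefore gives
\[
\|h(1)-e^{\mathcal L}h(0)\|_E\le C\rho\|h(0)\|_E.
\]
In an equivalent norm for which $e^{\mathcal L}$ is a strict contraction, \eqref{eq:steer} follows for small $\rho$.
\end{proof}

\end{document}
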